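\documentclass[12pt,oneside,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\ext}{\mathrm{ext}}
\newcommand{\cU}{\mathcal U}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\fm}{\mathfrak m}
\newcommand{\HH}{\mathbb H}

\begin{document}

\title{Charged rotating black holes in odd dimensions}
\author{Claude}
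\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Einstein--Maxwell equations have asymptotically flat charged
rotating black holes with equal angular momenta in every odd dimension $D\ge5$.
For each non-zero charge and each angular momentum, a solution with
non-degenerate horizon exists exactly when the horizon area exceeds an explicit
threshold, and there is an extremal solution at the threshold. This confirms
numerical predictions of Kunz, Navarro-L\'erida and Viebahn \cite{KNV} and of
Bl\'azquez-Salcedo, Kunz and Navarro-L\'erida \cite{BKN1,BKN2}.
\end{abstract}

\maketitle

\section{Introduction}

The Einstein--Maxwell equations for a Lorentzian metric $g$ and a two-form
$F=d\mathcal A$ on a manifold of dimension $D$ are
\begin{equation}\label{EM}
\mathrm{Ric}_{ab}=2F_{ac}F_b{}^c-\frac1{D-2}F_{cd}F^{cd}\,g_{ab},\qquad d\star F=0 .
\end{equation}
For $D=4$ the Kerr--Newman family describes black holes which carry both charge
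and angular momentum. Two of its subfamilies extend to all dimensions: the static
charged solutions of Tangherlini \cite{Ta} and the uncharged rotating solutions of
Myers and Perry \cite{MP}. Finding solutions with both charge and rotation for
$D>4$ is a long-standing problem, see \cite{ER}. Closed formulas are known for
modified equations, such as those of five-dimensional supergravity \cite{CCLP},
but not for \eqref{EM}.

The most studied case is that of odd dimension $D=2N+3$ with equal angular momenta
in the $N+1$ planes of rotation. Write the round metric of $\mathbb S^{2N+1}$ as
$\eta^2+\hat g$, where $\eta$ is the connection form of the Hopf fibration and
$\hat g$ is the Fubini--Study metric of $\mathbb{CP}^N$. One looks for solutions
\begin{equation}\label{ansatz}
g=-f^2dt^2+ds^2+h^2(\eta-\omega\,dt)^2+r^2\hat g,\qquad
\mathcal A=\phi\,dt+\frac b2(\eta-\omega\,dt),
\end{equation}
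whose six coefficients depend only on $s$. Such solutions were computed numerically
in \cite{KNP} for $D=5$ and in \cite{KNV} for $D=5,7,9$. There are also formal
expansions for slow rotation \cite{Al}, for small charge \cite{AKN,ML} and for
large $D$ \cite{Tan}.

The numerical work revealed an unexpected structure at extremality. The equations
admit two branches of explicit near-horizon geometries \cite{BKN1,BKN2,KL}, one
through Myers--Perry and one through Tangherlini; see \cite{CL} for recent
generalizations. In \cite{BKN1,BKN2} it was observed that the global solutions
follow the first branch, on which the area does not depend on the charge, until the
branches cross, and then switch to the second. The remaining parts of the two
branches were not seen.

Rigorous constructions of rotating black holes have used other methods. The
reduction to harmonic maps \cite{We,KWY} needs $D-3$ commuting rotations, which an
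asymptotically flat spacetime can have only if $D\le5$. The solutions of \cite{CDK}
need a negative cosmological constant and lie close to a static vacuum metric. We
know of no earlier existence proof for asymptotically flat solutions of \eqref{EM}
with charge and rotation when $D\ge7$.

To state our result, let $Q$ be the charge, $J$ the sum of the $N+1$ angular
momenta, and $a_n$ the volume of the unit sphere of dimension $n=2N+1$. The extremal
Myers--Perry and Tangherlini black holes have horizon areas
\begin{equation}\label{areas}
A_J=\frac{8\pi|J|}{(N+1)\sqrt N},\qquad
A_Q=a_n\left(\frac{(4\pi Q/a_n)^2}{nN}\right)^{n/4N}.
\end{equation}
Put $\gamma=2N/(N+1)$. If $A_J^\gamma\ge2A_Q^\gamma$ we set $A_\ext=A_J$. Otherwise
we let $A_\ext$ be the unique positive solution $A$ of
\begin{equation}\label{Aext}
\left(\frac{A_Q}A\right)^{\gamma}
+\frac14\left(\frac{A_J}A\right)^2\left(\frac A{A_Q}\right)^{\gamma}=1 .
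\end{equation}
In the following theorem, a black hole is an asymptotically flat solution of
\eqref{EM} of the form \eqref{ansatz}, in the sense of Definition \ref{def:bh}.

\begin{theorem}\label{main}
Let $N\ge1$, $J\in\mathbb R$ and $Q\neq0$, and consider black holes in dimension
$2N+3$ with angular momentum $J$ and charge $Q$.
\begin{enumerate}
\item[(a)] There is one with a non-degenerate horizon of area $A$ if and only if
$A>A_\ext$. It can be taken real analytic up to and across the horizon.
\item[(b)] There is an extremal one with horizon area $A_\ext$. Its mass $M_\ext$ is
the least mass of all these black holes.
\item[(c)] There is one with a non-degenerate horizon and mass $M$ if and only if
$M>M_\ext$.
\end{enumerate}
\end{theorem}

The two cases in the definition of $A_\ext$ are the two branches of \cite{BKN1,BKN2},
so (b) produces the switch seen there. In particular the area of our extremal
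solutions is exactly $A_J$ for small charge, as the expansion in \cite{ML} suggested.
The solutions also saturate a Penrose inequality with charge and angular momentum,
see Corollary \ref{penrose}.

The proof has two parts. In the first we use the conserved charges to reduce
\eqref{EM} to an equation for a curve $z=(h,b)$ in the hyperbolic plane, together
with a first integral which expresses the mass in terms of this curve. We then
minimize the mass subject to a lower bound for the horizon area. The principle that
stationary black holes are critical points of the mass goes back to the first law,
see \cite{SW}. Mass functionals of this type were used for gravitating monopoles in
\cite{NWP}, and the monotone mass of squashed spheres appears in \cite{BCS,DH}.

The second part consists of a priori estimates for minimizers. The main danger is
that a minimizer may end at a degenerate horizon whose area is larger than the one
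we asked for. The near-horizon geometries which were not seen numerically include
candidates for exactly this behavior. We exclude them by constructing a
$1$-Lipschitz map which folds the hyperbolic plane onto the cone $b^2\le nh^2$ and
does not increase the potential, for any value of the parameters. Minimizers must lie
in this cone, and the unwanted geometries lie outside it.

We do not prove that the solutions are unique. At the extremal horizon we show that
$g$ and $\mathcal A$ extend continuously. Smoothness is not expected there, because
non-integer exponents appear in the expansions \cite{BKN1,HS,ML}.

\section{The reduced Einstein--Maxwell equations}

\subsection{Deriving the equations}
Throughout the paper
\[
m=2N,\qquad n=m+1,\qquad \eps=\frac2m,\qquad \nu=2+\eps=n\eps .
\]
We have $\mathrm{Ric}(\hat g)=(m+2)\hat g$, and $d\eta$ is twice the K\"ahler form.
For a solution of the form \eqref{ansatz} with $f,h,r>0$, define
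\[
S=hr^m=\rho^n,\qquad V=fS,\qquad \sigma=\log(h/\rho),\qquad \Delta u=V^{-1}(Vu_s)_s .
\]
Thus the sphere at $s$ has area $a_n\rho^n$, and $r^{-2}=h^\eps\rho^{-\nu}$.

Gauss's law and the mixed $(t,\eta)$ component of the Einstein equations integrate to
\begin{equation}\label{charges}
S\Big(\phi_s-\frac b2\,\omega_s\Big)=-qf,\qquad h^2S\,\omega_s=-2(j+qb)f .
\end{equation}
With suitable orientations the constants are $q=4\pi Q/a_n$ and $j=8\pi J/a_n$. We
fix them once and for all, with $q\ne0$. The functions $\omega$ and $\phi$ are
recovered from \eqref{charges}, and we normalize them to vanish at infinity. Put
\begin{gather*}
E=\frac qS,\qquad \Omega=\frac{j+qb}{hS},\qquad B_1=\frac{b_s}{2h},\qquad B_2=\frac b{r^2},\\
\mathcal F=\frac2n\big(B_1^2+NB_2^2-E^2\big),\qquad
\cU=\frac{m(m+2)}{r^2}-\frac{mh^2}{r^4}-mB_2^2-2E^2-2\Omega^2 .
\end{gather*}
We regard $\cU$ as a function of $(\rho,h,b)$. By the curvature formulas for circle
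bundles and warped products, the Einstein equations along the orbits of the symmetry
group and the remaining Maxwell equation are
\begin{align}
\Delta\log f&=2\Omega^2+2E^2+\mathcal F,\label{eqf}\\
\Delta\log h&=mh^2r^{-4}-2\Omega^2-2B_1^2+\mathcal F,\label{eqh}\\
\Delta\log r&=(m+2)r^{-2}-2h^2r^{-4}-2B_2^2+\mathcal F,\label{eqr}\\
V^{-1}(Vh^{-2}b_s)_s&=-\pa_b\cU .\label{eqb}
\end{align}
With $k=f_s/f$, $H=\rho_s/\rho$ and $\cK=\frac nm\sigma_s^2+2B_1^2$, the $ss$
component of the Einstein tensor gives
\begin{equation}\label{eqs}
2nkH+n(n-1)H^2-\cK=\cU .
\end{equation}
All other components vanish by symmetry. Adding $m$ times \eqref{eqr} to \eqref{eqh}
we get
\begin{equation}\label{eqS}
\Delta\log S=n\big(H_s+kH+nH^2\big)=\cU ,
\end{equation}
and subtracting \eqref{eqs} from this gives the Raychaudhuri equation
\begin{equation}\label{ray}
(\rho_s/f)_s=-\frac{\rho\,\cK}{nf}.
\end{equation}

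\begin{definition}\label{def:bh}
A solution defined for $s_0<s<\infty$ is \emph{asymptotically flat} if, as
$s\to\infty$, we have $f\to1$, $\rho\to\infty$, $\rho_s>0$, and $\rho^m(1-\rho_s^2)$
has a finite limit $\fm_\infty$. Its mass is $M=na_n\fm_\infty/16\pi$. It is a
\emph{black hole} if moreover $\lambda=\int_{s_0}^sf\,ds$ is finite and one of the
following holds.
\begin{enumerate}
\item[(i)] \emph{Non-degenerate horizon:} $f^2,h,r,b$ are smooth functions of
$\lambda$ up to $\lambda=0$, where $f^2=0$ and $h,r,(f^2)_\lambda>0$.
\item[(ii)] \emph{Extremal horizon:} $s_0=-\infty$, and as $s\to-\infty$ the functions
$\log h,\log r,b$ converge, their $s$-derivatives tend to zero, and $k$ has a positive
limit.
\end{enumerate}
The horizon area is the limit of $a_nS$ as $\lambda\to0$.
\end{definition}

Lemma \ref{decay} will show that this weak notion of asymptotic flatness implies the
usual decay, and that $M$ is the ADM mass. To interpret (i) and (ii), put
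$dv=dt+f^{-2}d\lambda$, and shift the Hopf angle so that
$\tilde\eta=\eta+\omega f^{-2}d\lambda$. After a gauge transformation,
\begin{equation}\label{ingoing}
g=-f^2dv^2+2\,dv\,d\lambda+h^2(\tilde\eta-\omega\,dv)^2+r^2\hat g,\qquad
\mathcal A=\phi\,dv+\frac b2(\tilde\eta-\omega\,dv).
\end{equation}
By \eqref{charges}, $\omega_\lambda$ and $\phi_\lambda$ are analytic functions of
$(h,r,b)$. In case (i) the fields \eqref{ingoing} are therefore smooth at $\lambda=0$,
which is a Killing horizon with surface gravity $\frac12(f^2)_\lambda$. In case (ii)
they are continuous at $\lambda=0$, and $f^2/\lambda^2$ has a positive limit.

\subsection{A first integral and the hyperbolic plane}
Let $\HH$ be the half plane of points $z=(h,b)$, $h>0$, with the hyperbolic metric
\[
|dz|^2=\frac{dh^2+\nu^{-1}db^2}{h^2}.
\]
We write $\cU=m(m+2)r^{-2}(1-W)$. Then $W(\rho,z)=\alpha u_1+\beta u_2$, where
\begin{equation}\label{W}
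\begin{aligned}
u_1&=h^\eps(h^2+b^2),& u_2&=h^{-\nu}\big(q^2h^2+(j+qb)^2\big),\\
\alpha&=\frac{\rho^{-\nu}}{m+2},& \beta&=\frac{2\rho^{\nu-2n}}{m(m+2)} .
\end{aligned}
\end{equation}
When $\rho_s>0$ we use $\rho$ as the variable and denote $d/d\rho$ by a prime. Define
$\mu$, $y$, $\delta$, $K$ and $U$ by
\[
\mu=\rho_s^2,\quad y=\rho^m\mu,\quad f=e^\delta\sqrt\mu,\quad
K=\frac\rho m\Big(\sigma'^2+\frac{b'^2}{\nu h^2}\Big),\quad U=\frac{\rho^n\cU}n .
\]

\begin{proposition}\label{reduction}
If $\rho_s>0$, equations \eqref{eqf}--\eqref{eqs} are equivalent to
\begin{gather}
y'+Ky=U,\qquad \delta'=K,\label{constraint}\\
V^{-1}\nabla_s(Vz_s)=\frac{m(m+2)}{\nu r^2}\,\nabla W,\label{curve}
\end{gather}
where the covariant derivative and the gradient are those of $\HH$.
\end{proposition}

\begin{proof}
Note that $\cK=n\mu K/\rho$. So $\delta'=K$ is \eqref{ray}. Twice \eqref{eqS} minus
\eqref{eqs} reads $n\mu'/\rho+nm\mu/\rho^2+\cK=\cU$, which is $y'+Ky=U$. Hence
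\eqref{constraint} is equivalent to \eqref{eqs} and \eqref{eqS}. The $b$ component of
\eqref{curve} is \eqref{eqb}. Its $h$ component is
\[
\Delta\log h+\frac{b_s^2}{\nu h^2}=\frac{mh^2}{r^4}+\frac mnB_2^2-\frac2nE^2-2\Omega^2,
\]
which is \eqref{eqh}. Then \eqref{eqr} follows from \eqref{eqS}. Once these equations
hold, the contracted Bianchi identity says that the error in \eqref{eqf}, multiplied
by $S_s$, is zero.
\end{proof}

We need two other forms of the first integral $y'+Ky=U$. The first concerns the mass
function $\fm=\rho^m-y$ and reads
\begin{equation}\label{mass}
\fm'=P+Ky,\qquad
P=\frac{\rho^{m-1}}n\Big(m\,p(\sigma)+\frac{me^{2\eps\sigma}b^2}{\rho^2}
+\frac{2q^2}{\rho^{2m}}+\frac{2e^{-2\sigma}(j+qb)^2}{\rho^{2n}}\Big).
\end{equation}
Here $P=m\rho^{m-1}-U$ and $p(\sigma)=n-(m+2)e^{\eps\sigma}+e^{(m+2)\eps\sigma}$. The
function $p$ vanishes at $0$, has $p''(0)=n(m+2)\eps^2$, and is bounded below by a
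positive constant outside each neighborhood of $0$. In particular $P>0$.

For the second form, observe that
$K=\frac\rho m|z'|^2-\eps\frac{h'}h+\frac1{m\rho}$. If we set $y=\rho^{-1/m}h^\eps w$,
the first integral becomes
\begin{equation}\label{weq}
w'+\frac\rho m|z'|^2w=\frac{m(m+2)}n\,\rho^{n-\nu+1/m}\,(1-W).
\end{equation}
The curve enters this equation only through its hyperbolic speed and through $W$.

\subsection{The potential}
Define $\rho_\ext$ by $a_n\rho_\ext^n=A_\ext$, and let
\[
\cC=\{(h,b)\in\HH:\ b^2\le nh^2\}.
\]

\begin{lemma}\label{potential}
The function $W(\rho,\cdot)$ is proper on $\HH$, locally uniformly in $\rho$. Its
minimum is strictly decreasing in $\rho$ and equals $1$ at $\rho_\ext$. It has at most
one critical point in $\cC$, and such a point is a global minimum.
\end{lemma}

\begin{proof}
Let $Y(h)=\alpha h^\nu+\beta q^2h^{-\eps}$. Properness follows from
$W\ge Y+\alpha h^\eps b^2$. Completing the square in $b$ gives
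\[
W=Y+\frac{\alpha\beta j^2}Y+\frac Y{h^2}\Big(b+\frac{\beta qj}{h^\eps Y}\Big)^2 .
\]
Put $e=\beta q^2h^{-\eps}/(\alpha h^\nu)$, a decreasing function of $h$. The only
critical point of $Y$ is its minimum, which lies at $e=n$. With $A=a_n\rho^n$ one finds
\[
\min Y=(A_Q/A)^\gamma,\qquad \alpha\beta j^2=\tfrac14(A_J/A)^2 .
\]
Therefore
\begin{equation}\label{minW}
\min W=\min\Big\{Y+\frac{A_J^2}{4A^2Y}:\ Y\ge(A_Q/A)^\gamma\Big\},
\end{equation}
which decreases continuously and strictly from $\infty$ to $0$ as $A$ grows. If
$A_J^\gamma\ge2A_Q^\gamma$, it equals $1$ at $A=A_J$, with $Y=1/2$. Otherwise consider
the value of $A$ at which it equals $1$. An interior minimum in \eqref{minW} would give
$A=A_J$ and $(A_Q/A_J)^\gamma<1/2$, which is excluded. So the minimum is at the
endpoint, and $A$ solves \eqref{Aext}.

Now put $\theta^2=\alpha\beta j^2/Y^2$. At a critical point of $W$ the square vanishes,
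which gives $b^2/h^2=e\theta^2$, and either $\theta^2=1$ or $e=n$. If the point lies in
$\cC$, then either $\theta^2=1$ and $e\le n$, or $e=n$ and $\theta^2\le1$. In both cases
$Y$ is the unique minimizer in \eqref{minW}. Since $Y(h)$ is injective on $\{e\le n\}$,
this determines $h$, and then $b$.
\end{proof}

\begin{remark}
Critical points with $W=1$ are the near-horizon geometries. Those with $\theta^2=1$
form the Myers--Perry branch, and those with $e=n$ form the Tangherlini branch. The
branches cross on the boundary of $\cC$. The critical points with $e=n$ and
$\theta^2>1$ are saddles. Their area is larger than $A_\ext$, and they are the ones we
have to avoid.
\end{remark}

\section{Variational analysis}

\subsection{Configurations}
We now keep the first integral and drop equation \eqref{curve}.

\begin{definition}
A \emph{configuration} of radius $\rho_1>0$ is a pair $(z,y)$ of functions on
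$(\rho_1,\infty)$ with the following properties. The curve $z$ is in
$H^1_{\mathrm{loc}}$. The function $y$ is positive and locally absolutely continuous,
solves $y'+Ky=U$, and tends to $0$ at $\rho_1$. Finally, the increasing function $\fm$
has a finite limit $\fm_\infty$, which we call the mass of the configuration.
\end{definition}

By \eqref{mass}, $\fm_\infty=\rho_1^m+\int(P+Ky)$. So $K$ is integrable at infinity, and
we put $\delta=-\int_\rho^\infty K\le0$. We define $\mu,f,s,w$ by the formulas of the
previous section. With $z$ fixed, any two solutions of $y'+Ky=U$ differ by a constant
multiple of $e^{-\delta}$.

Since $y'\le U$ and $y$ rises from zero, we have $W<1$ along some sequence of points
$\rho\to\rho_1$. By Lemma \ref{potential}, $z$ is bounded along this sequence, and
$\rho_1\ge\rho_\ext$.

The choice $\sigma=b=0$ gives configurations of every sufficiently large radius. We may
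therefore define, for $\rho_0\ge\rho_\ext$,
\[
\cM(\rho_0)=\inf\{\fm_\infty:\ (z,y)\text{ is a configuration of radius at least }\rho_0\}.
\]
A configuration which attains this infimum is called a \emph{minimizer} for $\rho_0$.

\begin{lemma}\label{crude}
Suppose that $\fm_\infty\le R^m/2$. Then for $\rho\ge R$,
\[
|\sigma|\le C\rho^{-m/2},\qquad |b|\le C\rho^{1-m/2},
\]
where $C$ depends only on $R$ and $N$.
\end{lemma}

\begin{proof}
For $\rho\ge R$ we have $y\ge\rho^m/2$, and so
$P+Ky\ge c\rho^m\sqrt{p(\sigma)}\,|\sigma'|$. Since $P$ is integrable, $\sigma\to0$ along
a sequence. Integrating to infinity we get
$|\int_0^{\sigma(\rho)}\sqrt p\,|\le C\rho^{-m}$, which is the first bound. It now follows
that
\[
P+Ky\ge c\big(\rho^{m-3}b^2+\rho^{m-1}b'^2\big)\ge c\rho^{m-2}|(b^2)'| .
\]
As $m\ge2$, the function $b$ also tends to $0$ along a sequence, and the second bound
follows in the same way.
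\end{proof}

\subsection{Existence of a minimizer}
A weak limit of configurations satisfies \eqref{mass} only as an inequality. The next
lemma repairs this.

\begin{lemma}\label{repair}
Let $z\in H^1_{\mathrm{loc}}(\rho_*,\infty)$. Let $y>0$ be right-continuous and tend to
$0$ at $\rho_*$. Suppose that $\fm=\rho^m-y$ is bounded and that $d\fm\ge(P+Ky)\,d\rho$
as measures. Then there is a configuration of radius at least $\rho_*$ and mass
$\lim_{\rho\to\infty}\fm$.
\end{lemma}

\begin{proof}
Define $\delta$ as before. The measure $\zeta=e^\delta(d\fm-(P+Ky)\,d\rho)$ is
non-negative and finite, and $d(e^\delta y)=e^\delta U\,d\rho-\zeta$. Hence
\[
\tilde y(\rho)=y(\rho)-e^{-\delta(\rho)}\zeta\big((\rho,\infty)\big)
\]
solves $\tilde y'+K\tilde y=U$. We have $\tilde y\le y$, and $\tilde y-y\to0$ at infinity.
Restrict $(z,\tilde y)$ to the largest interval $(\rho_1,\infty)$ on which $\tilde y>0$.
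\end{proof}

\begin{proposition}\label{compact}
Let $(z_i,y_i)$ be configurations whose radii $\rho_i$ satisfy $\liminf\rho_i\ge\rho_0$
and whose masses converge to $L<\infty$. Then there is a configuration of radius at least
$\rho_0$ and mass at most $L$. In particular, minimizers exist for every
$\rho_0\ge\rho_\ext$.
\end{proposition}

\begin{proof}
Extend $y_i$ by zero to $(0,\rho_i]$. The functions $\fm_i=\rho^m-y_i$ are increasing and
uniformly bounded, so by Helly's theorem a subsequence converges pointwise. Let $\fm$ be
the right-continuous version of the limit, and put $y=\rho^m-\fm\ge0$. This function is
lower semicontinuous, vanishes on $(0,\rho_0)$, and is positive near infinity. Thus it
has a largest zero $\rho_*\ge\rho_0$, and $y\to0$ as $\rho\searrow\rho_*$.

Each point $\bar\rho>\rho_*$ has a point $\hat\rho>\bar\rho$ with
$\lim\fm_i(\hat\rho)<\bar\rho^m$. By monotonicity of $\fm_i$, it follows that $y_i\ge c>0$
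near $\bar\rho$ for large $i$. Hence \eqref{mass} bounds $\int K_i$ on each compact subset
of $(\rho_*,\infty)$. Together with Lemma \ref{crude}, this bounds first $\sigma_i$ and
then $b_i$ in $H^1_{\mathrm{loc}}$. Along a subsequence $z_i\to z$ locally uniformly and
weakly in $H^1_{\mathrm{loc}}$.

Since $y_i\to y$ almost everywhere and locally boundedly,
$\sqrt{y_i}\,(\sigma_i',b_i'/h_i)$ converges weakly in $L^2_{\mathrm{loc}}$ to
$\sqrt y\,(\sigma',b'/h)$. Lower semicontinuity of the norm gives $d\fm\ge(P+Ky)\,d\rho$.
Since $\fm\le L$, Lemma \ref{repair} finishes the proof.
\end{proof}

\subsection{The Euler--Lagrange equations}

\begin{proposition}\label{EL}
A minimizer is real analytic on $(\rho_1,\infty)$ and solves \eqref{curve}. It therefore
defines an asymptotically flat solution of \eqref{EM}.
\end{proposition}

\begin{proof}
Let $z_\tau$ be a variation of $z$ supported in a compact subinterval. Let $w_\tau$ solve
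\eqref{weq} for $z_\tau$ and agree with $w$ to the left of this interval. To the right of
it, $y_\tau-y$ is a small multiple of $e^{-\delta}$. So $y_\tau>0$ for small $\tau$, and
we obtain configurations of radius $\rho_1$. Differentiate \eqref{weq} at $\tau=0$ and use
the integrating factor $e^\delta\rho^{-1/m}h^\eps$. This gives
\begin{align*}
\frac{d\fm_\infty}{d\tau}
&=\int e^\delta\Big(\frac{\rho y}m\,\pa_\tau|z'|^2+\frac{m(m+2)\rho^n}{nr^2}\,\pa_\tau W\Big)d\rho\\
&=\frac1m\int V\Big(\pa_\tau|z_s|^2+\frac{2m(m+2)}{\nu r^2}\,\pa_\tau W\Big)ds .
\end{align*}
The vanishing of this expression is the weak form of \eqref{curve}. It shows that
$e^\delta yz'$ has a locally integrable derivative, so $z\in C^1$. Then $y,\delta\in C^1$
and $z\in C^2$. Thus $(z,z',y)$ is a classical solution of an analytic system of ordinary
differential equations. Now apply Proposition \ref{reduction}, and note that $\mu\to1$ and
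$\delta\to0$ at infinity.
\end{proof}

Our pointwise bounds will come from the following comparison principle.

\begin{lemma}\label{compare}
Let $(z,y)$ be a minimizer of radius $\rho_1$. Suppose that
$\tilde z\in H^1_{\mathrm{loc}}(\rho_1,\infty)$ agrees with $z$ for large $\rho$, and that
$|\tilde z'|\le|z'|$ and $W(\rho,\tilde z)\le W(\rho,z)$ almost everywhere. Then
$\tilde z=z$.
\end{lemma}

\begin{proof}
Let $\tilde w$ solve \eqref{weq} for $\tilde z$ and agree with $w$ for large $\rho$. Then
\[
(w-\tilde w)'+\frac\rho m|\tilde z'|^2(w-\tilde w)\le0,
\]
and integrating inwards from infinity gives $\tilde w\le w$. Let $(\tilde\rho_1,\infty)$
be the largest interval on which $\tilde w>0$.

We claim that the corresponding function $\tilde y$ tends to $0$ at $\tilde\rho_1$. This is
clear if $\tilde\rho_1>\rho_1$. If $\tilde\rho_1=\rho_1$, take a sequence $\rho\to\rho_1$
along which $W(\rho,z)<1$. Both $z$ and $\tilde z$ are bounded along it, so $w$, $\tilde w$
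and $\tilde y$ tend to $0$ along it. Since $\rho^m-\tilde y$ is monotone, the claim follows.

Thus $(\tilde z,\tilde y)$ is a configuration of the same mass and no smaller radius, so it
is a minimizer too. By analyticity it equals $(z,y)$ on $(\tilde\rho_1,\infty)$. Then $y$
tends to $0$ at $\tilde\rho_1$, which forces $\tilde\rho_1=\rho_1$.
\end{proof}

\section{A priori estimates}

In the next two subsections $(z,y)$ is a minimizer for $\rho_0\ge\rho_\ext$, and
$\rho_1\ge\rho_0$ is its radius. Constants may depend on the minimizer.

\subsection{Preliminary bounds and a folding map}

\begin{lemma}\label{fold}
There is a $1$-Lipschitz map $T:\HH\to\cC$ which is the identity on $\cC$ and satisfies
$u_1\circ T=u_1$ and $u_2\circ T\le u_2$.
\end{lemma}

\begin{proof}
For $b\neq0$ use the coordinates
\[
t=\frac{h^2}{b^2},\qquad d=\frac{h^2+b^2}b .
\]
The complement of $\cC$ is $\{t<1/n\}$. The function $\chi(t)=t/(1+t)^{n+1}$ increases on
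$(0,1/n]$, decreases on $[1/n,\infty)$, and tends to $0$ at both ends. For $t<1/n$ let
$\tilde t>1/n$ be the other point with $\chi(\tilde t)=\chi(t)$, and define
$T(t,d)=(\tilde t,d)$. Extended by the identity on $\cC$, this map is continuous. The
identities
\[
h^\eps|b|=|d|^{1+\eps}\chi(t)^{\eps/2},\qquad u_1=h^\eps b\,d,\qquad
u_1u_2=j^2+\frac{(j+qd)^2}t
\]
show that $T$ preserves $h^\eps b$ and $u_1$ and does not increase $u_2$.

It remains to show that $\|dT\|\le1$ outside $\cC$, since a geodesic meets $\pa\cC$ in
finitely many points. By symmetry we may take $b>0$. The functions $\ell_1=\log(h^\eps b)$
and $\ell_2=\log d$ are coordinates on each side of the ray $t=1/n$, and in these
coordinates $T$ is the identity. So it is enough to prove $G(\tilde t)\ge G(t)$, where
$G=(\langle d\ell_a,d\ell_b\rangle)$ is the inverse metric.

Put $x=t/(1+t)$ and $c_0=4(1+\eps)$. In the orthonormal frame
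$(h\pa_h,\sqrt\nu\,h\pa_b)$ we have
\[
d\ell_1=\big(\eps,\sqrt{\nu t}\big),\qquad d\ell_2=\big(2x,\sqrt{\nu t}\,(1-2x)\big),
\]
and therefore
\[
G(t)=\begin{pmatrix}\eps^2+\nu t&-\nu t+c_0x\\-\nu t+c_0x&\nu t-c_0x^2\end{pmatrix}.
\]
The first diagonal entry of $G(\tilde t)-G(t)$ is positive. Using
$\tilde t-t=(1+t)(1+\tilde t)(\tilde x-x)$, we compute
\[
\det\big(G(\tilde t)-G(t)\big)=c_0\nu\,(\tilde x-x)^2\Big(t+\tilde t-\frac2n\Big).
\]
Write $t=a-e$ and $\tilde t=a+e$. The equation $\chi(t)=\chi(\tilde t)$ says that
\[
\operatorname{artanh}\frac ea=(n+1)\operatorname{artanh}\frac e{1+a}.
\]
Since $\xi^{-1}\operatorname{artanh}\xi$ is increasing on $(0,1)$, this implies
$n+1>(1+a)/a$, that is, $a>1/n$. So the determinant is positive.
\end{proof}

\begin{proposition}\label{bounded}
The curve $z$ lies in $\cC$, and it stays in a compact subset of $\HH$ as $\rho\to\rho_1$.
\end{proposition}

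\begin{proof}
By Lemma \ref{crude}, $b/h\to0$ at infinity, so $T\circ z=z$ for large $\rho$. Lemmas
\ref{compare} and \ref{fold} now give $T\circ z=z$ everywhere.

For the second statement write $h=e^\ell\cos\vartheta$ and
$b=\sqrt\nu\,e^\ell\sin\vartheta$. The metric becomes
$(d\ell^2+d\vartheta^2)/\cos^2\vartheta$, and $\cC$ is a strip
$|\vartheta|\le\vartheta_0<\pi/2$. The function $u_1$ is homogeneous of degree $\nu$ in
$(h,b)$, while the three terms of
\[
u_2=j^2h^{-\nu}+2qj\,bh^{-\nu}+q^2(h^2+b^2)h^{-\nu}
\]
have the negative degrees $-\nu$, $1-\nu$ and $-\eps$. As $\ell\to\infty$ in $\cC$, the term
$u_1$ dominates. As $\ell\to-\infty$, the first term of $u_2$ dominates if $j\ne0$, and the
last if $j=0$. Hence there is $L$ such that, in $\cC$ and for $\rho_1\le\rho\le\rho_1+1$,
\[
\pa_\ell W>0\ \text{ if }\ell\ge L,\qquad \pa_\ell W<0\ \text{ if }\ell\le-L .
\]
Enlarge $L$ so that $|\ell(\rho_1+1)|<L$, and truncate $\ell$ at $\pm L$ on
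$(\rho_1,\rho_1+1)$. This increases neither the speed nor $W$, so by Lemma \ref{compare} it
does not change $z$.
\end{proof}

\subsection{Bounds near the horizon}
We now use the variable $\lambda=\int_{\rho_1}^\rho e^\delta d\rho$. It satisfies
$d\lambda=f\,ds$, so that $\Delta u=S^{-1}(Sf^2u_\lambda)_\lambda$. Note that
$f^2=e^{2\delta}\mu\to0$ as $\lambda\to0$. Equations \eqref{eqf}, \eqref{eqS} and
\eqref{curve} become
\begin{equation}\label{lambda}
\big(S(f^2)_\lambda\big)_\lambda=2S\cT,\qquad
(f^2S_\lambda)_\lambda=S\cU,\qquad
\nabla_\lambda(Sf^2z_\lambda)=\frac{m(m+2)S}{\nu r^2}\nabla W,
\end{equation}
where
\[
\cT=2\Omega^2+\frac{2m}nE^2+\frac2nB_1^2+\frac mnB_2^2 .
\]
Since $q\neq0$, we have $\cT\ge c>0$ near $\lambda=0$.

\begin{lemma}\label{near}
The limit $\kappa=\lim_{\lambda\to0}\frac12(f^2)_\lambda$ exists and lies in $[0,\infty)$.
Moreover, for $0<\lambda\le1$,
\[
\int_0^1\lambda|z_\lambda|^2d\lambda<\infty,\qquad c\lambda^2\le f^2\le C\lambda,\qquad
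f^2\big(|z_\lambda|+S_\lambda\big)\le C\lambda .
\]
\end{lemma}

\begin{proof}
The function $S(f^2)_\lambda$ is increasing. Its limit at $0$ cannot be negative or
$-\infty$, because $f^2$ is positive and tends to $0$. This gives the existence of $\kappa$
and the upper bound for $f^2$. The lower bound follows from $\cT\ge c$.

By \eqref{ray},
\[
\rho_{\lambda\lambda}=-\frac\rho m\Big(\sigma_\lambda^2+\frac{b_\lambda^2}{\nu h^2}\Big).
\]
So $\rho$ is increasing and concave, and $\lambda\rho_\lambda\le\rho-\rho_1$. Consequently
$\lambda\rho_\lambda^2$ is integrable on $(0,1)$, and an integration by parts shows that
$-\lambda\rho_{\lambda\lambda}$ is integrable as well. Since $\log h=\sigma+\log\rho$, we
obtain the integral bound.

By Proposition \ref{bounded}, the right sides of the last two equations in \eqref{lambda}
are bounded. Thus $f^2S_\lambda$ and $Sf^2|z_\lambda|$ are Lipschitz near $0$. The first
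tends to $0$, because $f^2S_\lambda\le C\lambda\rho_\lambda$. If the second had a positive
limit, then $|z_\lambda|\ge c/\lambda$, contradicting the integral bound. So both are
$O(\lambda)$.
\end{proof}

We treat the cases $\kappa>0$ and $\kappa=0$ in turn. The regularity argument in the first
case is of a standard kind; compare \cite{BFM}.

\begin{proposition}\label{nondeg}
If $\kappa>0$, the solution extends analytically across a non-degenerate horizon at
$\lambda=0$, and $\rho_1=\rho_0>\rho_\ext$.
\end{proposition}

\begin{proof}
Now $f^2\ge c\lambda$, so $z_\lambda$ and $S_\lambda$ are bounded by Lemma \ref{near}.
Consider the vectors
\[
\mathbf a=\big(S,\,h,\,b,\,S(f^2)_\lambda\big),\qquad
\mathbf c=\lambda^{-1}\big(f^2,\ f^2S_\lambda,\ Sf^2h_\lambda/h,\ Sf^2b_\lambda/h^2\big).
\]
The vector $\mathbf a$ has a limit $\mathbf a_0$, and $\mathbf c$ is bounded, with
$c_1\to2\kappa$. Since $B_1^2=\lambda h^2c_4^2/(4S^2c_1)$, the system \eqref{lambda} takes
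the form
\[
\mathbf a_\lambda=\Phi(\lambda,\mathbf a,\mathbf c),\qquad
(\lambda\mathbf c)_\lambda=\Psi_0(\mathbf a)+\lambda\Psi_1(\mathbf a,\mathbf c),
\]
with $\Phi,\Psi_0,\Psi_1$ analytic where $S,h,c_1>0$. Therefore
\[
\mathbf a(\lambda)=\mathbf a_0+\int_0^\lambda\Phi,\qquad
\mathbf c(\lambda)=\int_0^1(\Psi_0+\lambda\Psi_1)\big|_{\tau\lambda}\,d\tau ,
\]
and $\mathbf c\to\Psi_0(\mathbf a_0)$. Use the norm $L\sup|\mathbf a|+\sup|\mathbf c|$ with
$L$ large. Then the right sides define a contraction of a small ball about the constant
$(\mathbf a_0,\Psi_0(\mathbf a_0))$. This holds both for continuous functions on a short
interval $[0,\lambda_0]$ and for holomorphic functions on the disc $|\lambda|<\lambda_0$.
The two fixed points coincide on the interval, so our solution is analytic at $0$. The
fields \eqref{ingoing} then extend to small $\lambda<0$, where they solve \eqref{EM} by
analyticity.

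At $\lambda=0$ the second equation in \eqref{lambda} gives $S\cU=2\kappa S_\lambda$. This is
positive because $\rho_\lambda=e^{-\delta}\ge1$. Hence $W<1$ at the horizon, and
$\rho_1>\rho_\ext$ by Lemma \ref{potential}.

Suppose finally that $\rho_1>\rho_0$. Since $\rho_\lambda$ is bounded, $\delta(\rho_1)$ is
finite, and $z$ is in $H^1$ up to $\rho_1$. Extend $z$ as a constant to an interval
$[\tilde\rho_1,\rho_1]$, with $\rho_0\le\tilde\rho_1<\rho_1$, on which $U>0$. The solution
of $\tilde y'+K\tilde y=U$ with $\tilde y(\tilde\rho_1)=0$ is positive on
$(\tilde\rho_1,\rho_1]$. Beyond $\rho_1$ it equals
$y+\tilde y(\rho_1)e^{\delta(\rho_1)-\delta}$. This is a configuration of smaller mass, a
contradiction.
\end{proof}

\begin{proposition}\label{deg}
If $\kappa=0$, the solution has an extremal horizon at $\lambda=0$, and
$\rho_1=\rho_0=\rho_\ext$.
\end{proposition}

\begin{proof}
By Lemma \ref{near}, $|z_s|=f|z_\lambda|\le C\lambda/f\le C$. So $B_1$ is bounded, and
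$c\le\cT\le C$ near $\lambda=0$. Since
\begin{equation}\label{degf}
S(f^2)_\lambda=2\int_0^\lambda S\cT ,
\end{equation}
the function $f$ is comparable to $\lambda$, and $k=(f^2)_\lambda/2f$ lies between two
positive constants. In particular $s\to-\infty$ as $\lambda\to0$. We also have
$H=\sqrt\mu/\rho\to0$, and
\[
\int_{-\infty}|z_s|^2ds=\int_0f|z_\lambda|^2d\lambda<\infty .
\]
Write \eqref{curve} as
\[
\nabla_sz_s+(k+nH)z_s=\frac{m(m+2)}{\nu r^2}\nabla W .
\]
It shows that $z_{ss}$ is bounded, so $z_s\to0$ as $s\to-\infty$. Integrating the same
equation over intervals of length one, we find that $\nabla W\to0$ along the curve. Finally,
\eqref{eqs} gives $\cU\to0$, that is, $W\to1$.

Thus every limit point of $z$ is a critical point of $W(\rho_1,\cdot)$ with value $1$. It
lies in $\cC$ by Proposition \ref{bounded}. By Lemma \ref{potential} it is unique and is a
global minimum. Hence $z$ converges, and $\rho_1=\rho_\ext$. Since
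$\rho_\ext\le\rho_0\le\rho_1$, also $\rho_0=\rho_\ext$.

Now $\cT$ has a limit $\cT_0>0$. By \eqref{degf}, $f^2\sim\cT_0\lambda^2$ and
$k\to\sqrt{\cT_0}$. This verifies condition (ii) of Definition \ref{def:bh}.
\end{proof}

\subsection{Bounds near infinity}
The next lemma shows that our solutions are asymptotically flat in the usual sense.

\begin{lemma}\label{decay}
For any configuration which solves \eqref{curve}, as $\rho\to\infty$,
\begin{gather*}
\sigma=O(\rho^{-m-1}),\qquad b,\phi=O(\rho^{-m}),\qquad \omega=O(\rho^{-m-2}),\\
\mu,\ f^2=1-\fm_\infty\rho^{-m}+O(\rho^{-2m}).
\end{gather*}
The same bounds hold after applying $\rho\,\pa_\rho$ any number of times.
\end{lemma}

\begin{proof}
Let a dot denote $d/dx$, where $x=\log\rho$. By \eqref{eqS}, equation \eqref{curve} is
equivalent to
\begin{align*}
\mu\ddot\sigma+\frac{\rho^2\cU}n\dot\sigma
&=-\frac1\nu\Big(\frac{\mu\dot b^2}{h^2}+\rho^2\pa_\sigma\cU\Big),\\
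\mu\ddot b+\Big(\frac{\rho^2\cU}n-2\mu(1+\dot\sigma)\Big)\dot b&=-h^2\rho^2\pa_b\cU .
\end{align*}
Here $\mu=1+O(\rho^{-m})$, and $\rho^2\cU=mn-n\rho^{1-m}P$ is given by \eqref{mass}. By Lemma
\ref{crude}, $\sigma$ and $b/\rho$ tend to $0$. The vector $\Xi=(\dot\sigma,\dot b/\rho)$ is
square integrable in $x$, because $Ky$ is integrable in $\rho$. The equations give
$|\dot\Xi|\le C(1+|\Xi|^2)$, so $\Xi$ is uniformly continuous and tends to $0$.

The linear parts of the two equations are
\[
\ddot\sigma+m\dot\sigma=2(m+2)\sigma,\qquad \ddot b+(m-2)\dot b=2mb .
\]
Thus $\mathbf u=(\sigma,\dot\sigma,b/\rho,\dot b/\rho)$ tends to $0$ and solves
\[
\dot{\mathbf u}=\mathsf L\mathbf u+O\big(|\mathbf u|^2+e^{-mx}|\mathbf u|+e^{-2mx}\big),
\]
where the constant matrix $\mathsf L$ has eigenvalues $2,\,-m-2,\,1,\,-m-1$. Treating the
first two error terms as $o(1)|\mathbf u|$, the variation of constants formula for bounded
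solutions gives $\mathbf u=O(e^{-mx})$. The whole error is then $O(e^{-2mx})$. Since
$2m>m+1$, a second application gives $\mathbf u=O(e^{-(m+1)x})$.

It follows that $\fm'=O(\rho^{-m-1})$ and $\delta=O(\rho^{-2m-2})$, which gives the expansions
of $\mu$ and $f^2$. The bounds for $\omega$ and $\phi$ follow from \eqref{charges}, and those
for higher derivatives by differentiating the equations.
\end{proof}

\subsection{Conclusion of the argument}

\begin{proof}[Proof of Theorem \ref{main}]
We first check that every black hole is a configuration. By \eqref{ray}, the function
$\rho_\lambda=\rho_s/f$ is non-increasing, and it tends to $1$ at infinity. Hence $\rho_s>0$
everywhere and Proposition \ref{reduction} applies. For both types of horizon $\rho_s\to0$ at
the inner end, so $y\to0$ there. If the horizon is non-degenerate, then
$S\cU=(f^2)_\lambda S_\lambda>0$ at $\lambda=0$, and so its area exceeds $A_\ext$ by Lemma
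\ref{potential}.

Conversely, let $\rho_0\ge\rho_\ext$ and take a minimizer, which exists by Proposition
\ref{compact}. By Proposition \ref{EL} it is an asymptotically flat solution. By Propositions
\ref{nondeg} and \ref{deg} it is a black hole of radius exactly $\rho_0$. Its horizon is
non-degenerate and analytic if $\rho_0>\rho_\ext$, and extremal if $\rho_0=\rho_\ext$. Every
configuration has radius at least $\rho_\ext$, and hence mass at least $\cM(\rho_\ext)$. This
proves (a) and (b), with $M_\ext=na_n\cM(\rho_\ext)/16\pi$.

For (c) we study the function $\cM$. It is strictly increasing, because every minimizer for
$\rho_0$ has radius $\rho_0$. It is continuous from the left by Proposition \ref{compact}. To
see that it is continuous from the right, let $(z,y)$ be a minimizer for $\rho_0$ and let
$\tau>0$. The function $y-\tau e^{-\delta}$ solves the same equation as $y$ and is negative
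near $\rho_0$. Beyond its largest zero it defines a configuration of radius larger than
$\rho_0$ and mass $\cM(\rho_0)+\tau$. Finally, $\cM(\rho_0)\ge\rho_0^m$ is unbounded.

So $\cM$ maps $(\rho_\ext,\infty)$ onto $(\cM(\rho_\ext),\infty)$, and every $M>M_\ext$ occurs.
A black hole with a non-degenerate horizon of radius $\rho_1$ has
$\fm_\infty\ge\cM(\rho_1)>\cM(\rho_\ext)$, so no other mass occurs.
\end{proof}

We end with a consequence for initial data. Let $M_{\min}(A,J,Q)=na_n\cM(\rho_0)/16\pi$, where
$A=a_n\rho_0^n$. This is the mass of the black hole constructed above. For data with this
symmetry, Khuri and Kunduri \cite{KK} proved the Penrose inequality whose lower bound is the
Schwarzschild mass. Our bound includes the charge and the angular momentum.

Consider a $U(N+1)$-invariant solution of the Einstein--Maxwell constraint equations on
$[s_0,\infty)\times\mathbb S^n$. Its metric and magnetic field can be written as
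$ds^2+h^2\eta^2+r^2\hat g$ and $d(b\eta/2)$. Let $n\tau$ be the trace of the second fundamental
form along the spheres, and put $y=\rho^{n+1}(H^2-\tau^2)$. We assume that $\rho\to\infty$ and
that the Hawking mass $na_n(\rho^m-y)/16\pi$ has a finite limit $M$. Under the usual decay
conditions this limit is the ADM mass.

\begin{corollary}\label{penrose}
Suppose that these data have charge $Q\ne0$ and angular momentum $J$. Suppose that the boundary
is an outermost apparent horizon of area $A$, in the sense that $H=|\tau|$ at $s_0$ and
$H>|\tau|$ for $s>s_0$. Then
\[
A\ge A_\ext,\qquad M\ge M_{\min}(A,J,Q)\ge M_\ext .
\]
For every $A>A_\ext$ the bound $M\ge M_{\min}(A,J,Q)$ is attained.
\end{corollary}

\begin{proof}
The computation follows the one in spherical symmetry \cite{Ha}. Use an orthonormal frame with
$e_1=\pa_s$ and $e_2$ along the Hopf fibers. The second fundamental form has components
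$\mathsf k_{11}$, $\mathsf k_{12}$ and $\mathsf k_{22}=\tau+\varsigma$, and eigenvalue
$\tau-\varsigma/m$ in the horizontal directions. Let $E_1,E_2$ be the components of the electric
field. As in \eqref{charges}, Gauss's law and the angular momentum constraint give $E_1^2=E^2$
and $\mathsf k_{12}^2=\Omega^2$. Put
\[
X=\big(\sqrt{n/m}\,\sigma_s,\ \sqrt2B_1\big),\qquad
Z=\big(\sqrt{n/m}\,\varsigma,\ \pm\sqrt2E_2\big),
\]
with the sign fixed by the orientation conventions. The Hamiltonian constraint and the radial
momentum constraint are
\begin{gather*}
2nH_s+n(n+1)H^2-2n\tau\mathsf k_{11}-n(n-1)\tau^2=\cU-|X|^2-|Z|^2,\\
n\tau_s=nH(\mathsf k_{11}-\tau)-X\cdot Z .
\end{gather*}
Combining them, we obtain
\[
n\rho^{-n-1}y_s=H\big(\cU-|X|^2-|Z|^2\big)+2\tau X\cdot Z
\le H\cU-\frac{H^2-\tau^2}H|X|^2 .
\]
Since $|X|^2=n\rho H^2K$, this says that $y'+Ky\le U$. As for configurations, it follows that
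$A\ge A_\ext$. Lemma \ref{repair} then gives the mass bound. Equality holds for the slices
$t=\mathrm{const}$ of the black holes defined by minimizers.
\end{proof}

\end{document}
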